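\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\newcommand{\W}{W_{\psi,\phi}}

\begin{document}

\title{Invertible and Fredholm weighted composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B33; Secondary 30J05, 32A37, 47A53}

\begin{abstract}
Bourdon gave conditions on a set $X$ of analytic functions on the unit disk under which invertibility of $f\mapsto\psi\cdot(f\circ\phi)$ on $X$ forces $\phi$ to be an automorphism. We remove his univalence hypothesis, and we replace his regularity hypothesis by one that allows singular sets of Hausdorff dimension zero. No positive dimension can be allowed. A companion theorem treats ranges of finite codimension on convex domains in $\C^d$. We then classify the invertible and the Fredholm weighted composition operators on every weighted Hardy space $H^2(\beta)$ of the disk or ball. Apart from one explicit family, each is the product of a multiplication operator and an invertible composition operator, and a nonunitary symbol occurs only when $\beta$ is slowly oscillating.
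\end{abstract}

\maketitle

\section{Introduction}

This paper starts from two results of Bourdon \cite{B} about the weighted composition operator $\W f=\psi\cdot(f\circ\phi)$, where $\phi$ is an analytic selfmap of the unit disk $\D$ and $\psi$ is analytic on $\D$. The first \cite[Theorems 2.1 and 2.2]{B} concerns a \emph{set} $X$ of analytic functions whose singularities, taken together, are dense in $\partial\D$. If $\W$ is invertible on $X$, and $X$ contains a nonzero constant and a function $z+c$, then $\phi$ is an automorphism. For $C_\phi=W_{1,\phi}$ it is enough that $X$ contain a univalent function and a nonconstant function analytic on the closed disk. The second result \cite[Theorem 3.5]{B} reaches the same conclusion for invertible operators on any weighted Hardy space. It does not say which automorphisms and which functions $\psi$ occur on a general space.

We prove a sharp form of the first result and complete the second. Theorem~\ref{T1} shows that no univalent function is needed, and that the regular functions in $X$ may have singular sets of Hausdorff dimension zero, but not of any prescribed positive dimension. Theorem~\ref{T2} allows the range to have finite codimension and the disk to be any bounded convex domain in $\C^d$.

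Let $\B$ be the unit ball of $\C^d$, so that $\B=\D$ when $d=1$. Let $\beta$ be a positive sequence with $\beta(0)=1$ and
$$
R:=\liminf\beta(n)^{1/n}\in[1,\infty].
$$
The \emph{weighted Hardy space} $H^2(\beta)$ consists of the analytic functions on $\B$ whose homogeneous expansions $f=\sum f_n$ satisfy
$$
\|f\|^2=\sum_{n=0}^\infty\beta(n)^2\|f_n\|_{L^2(\partial\B)}^2<\infty,
$$
surface measure being normalized. Following \cite{LLQR}, we call $\beta$ \emph{slowly oscillating} if $\beta(k)\asymp\beta(n)$ for $n\le k\le 2n$. Here $\asymp$ means that the ratio of the two sides lies between positive constants. For every $\beta$ and $d$, we prove in Theorem~\ref{main} that
\begin{quote}
$\W$ is invertible on $H^2(\beta)$ if and only if $\psi$ and $1/\psi$ are multipliers and either $\phi$ is unitary, or $\phi$ is an automorphism of $\B$ and $\beta$ is slowly oscillating.
\end{quote}
The same theorem classifies the Fredholm operators, and for these Bourdon's conclusion can fail. If $d=1$ and $\beta(n)=2^{n(n-1)/2}$, then $f\mapsto zf(z/2)$ is an isometry whose range has codimension one. We find all such exceptions.

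Earlier characterizations of invertibility cover $H^2$ \cite{G} and spaces assumed to be automorphism invariant \cite{AV,B,MV}; Bourdon also settles the case $d=1$, $R>1$. In a general Banach space of analytic functions, $\W$ can be invertible while $C_\phi$ and the multiplication operator $M_\psi$ are both unbounded \cite{AV}. Hartz and Tornes \cite{HT} determine the unitary weighted composition operators on $H^2(\beta)$. Masuda \cite{Ma} classifies weighted Hardy spaces on balls up to isomorphisms given by such operators and studies when their symbols are bijective, so we claim no priority for that aspect of the invertible case. Fredholm operators have been treated under further hypotheses on the weights or the kernels; see \cite{CHL,CHZ2,HJ2,M}. For instance, MacCluer \cite{M} shows that a Fredholm $C_\phi$ on the disk has automorphic symbol if $\sum n^{2k}/\beta(n)^2=\infty$ for some $k$. Theorem~\ref{main} removes that hypothesis.

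Closest to our classification is the theorem of Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite[Theorem 1.1]{LLQR}: a disk automorphism other than a rotation induces a bounded $C_\phi$ on $H^2(\beta)$ exactly when $\beta$ is slowly oscillating. The main step in Section 3 is to show that no factor $\psi\not\equiv0$, however irregular, can compensate for a failure of slow oscillation (Theorem~\ref{key}).

\section{The range of $\W$ on sets of analytic functions}

For $f$ analytic on $\D$, let $S(f)$ be its \emph{singular set}: the closed set of points of $\partial\D$ across which $f$ does not continue analytically. We write $\phi_n$ for the $n$-th iterate of $\phi$, and $D(x,r)$ for the open disk with center $x$ and radius $r$.

\begin{theorem}\label{T1}
Let $X$ be a set of analytic functions on $\D$ such that
\begin{itemize}
\item[(i)] $X\subseteq\W X$;
\item[(ii)] $X$ contains two linearly independent functions whose singular sets have Hausdorff dimension zero;
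\item[(iii)] $\bigcup_{f\in X}S(f)$ is dense in $\partial\D$.
\end{itemize}
Then $\phi$ is an automorphism of $\D$. When $\psi\equiv1$, one nonconstant function suffices in \textup{(ii)}.
\end{theorem}

The last assertion follows by adjoining $1$ to $X$. Thus the theorem contains both Theorems 2.1 and 2.2 of \cite{B}. As noted there, the entire functions and $\phi(z)=z/2$ show that (iii) cannot be dropped.

Before giving the proof, we show that ``dimension zero'' cannot be relaxed to ``dimension less than $\epsilon$'' for any $\epsilon>0$, even if $C_\phi$ is a bijection of $X$. As in \cite{B}, we use a Koenigs function. Work in the upper half-plane $\Pi$ with the two-to-one selfmap $\Phi(z)=\lambda z-1/z$, where $\lambda>2$. Let $x_0=(\lambda-1)^{-1/2}$, and let $J$ be the set of real points whose orbits stay in $[-x_0,x_0]$. Since $\Phi'>\lambda$ on $\R\setminus\{0\}$, the set $J$ is covered by $2^n$ intervals of length at most $2x_0\lambda^{-n}$. Hence $\dim J\le\log2/\log\lambda$.

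The basin of the attracting fixed point $\infty$ contains $\Pi$ and $\{|z|>x_0\}$, and therefore $\R\setminus J$. On this basin $\sigma=\lim\lambda^{-n}\Phi_n$ is meromorphic and nonconstant. It maps $\Pi$ into $\Pi$, is real on $\R\setminus J$ away from its poles, and satisfies $\sigma\circ\Phi=\lambda\sigma$. Take $F$ analytic on $\Pi$ with $\R$ as natural boundary, and put
$$
X=\{1\}\cup\{\lambda^k\sigma:k\in\Z\}\cup\{F\circ(\lambda^k\sigma):k\in\Z\}.
$$
Then $C_\Phi$ is a bijection of $X$. The function $F\circ\sigma$ is singular everywhere on $\R$, because $\sigma$ is locally invertible at a dense set of real points. Finally $\dim S(\sigma)\le\log2/\log\lambda$, which is as small as we please.

The first step of the proof below is Bourdon's argument. The last step is related to the positivity of the dimension of Julia sets \cite{Ga,Jo,St} and to the distortion theorems for inner functions in \cite{FP}, but it does not use those results.

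\begin{proof}[Proof of Theorem~\ref{T1}]
Let $f,g$ be the functions in (ii), and set $E=S(f)\cup S(g)$ and $h=f/g$. By (i) there are $f_n,g_n\in X$ with $\W^nf_n=f$ and $\W^ng_n=g$. Thus $\phi$ is nonconstant and
\begin{equation}\label{fac}
h=h_n\circ\phi_n\qquad(n\ge1),
\end{equation}
where $h_n=f_n/g_n$ is meromorphic and nonconstant on $\D$.

\emph{Step 1: $\phi$ is inner.} Otherwise its radial limits lie in $\D$ on a set of positive measure. Each value is a radial limit only on a null set, and $E$ is null. So there is $\zeta\notin E$ with radial limit $w\in\D$ such that $g_1(w)\ne0$ and $h_1'(w)\ne0$. By \eqref{fac}, $h(\zeta)=h_1(w)$. Using the local inverse of $h_1$ at $w$, define $\tilde\phi=h_1^{-1}\circ h$ on a small disk $D$ about $\zeta$. This map takes its values in $\D$, close to $w$. It agrees with $\phi$ on a radial segment, hence on $D\cap\D$. If $D$ is small enough, $g/(g_1\circ\tilde\phi)$ continues $\psi$ to $D$. By (i), every member of $X$ now continues to $D$, contrary to (iii).

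\emph{Step 2: an invariant set of dimension zero.} Let $G$ be the set of points of $\partial\D$ having a neighborhood $U$ such that every $\phi_n$ is injective on $U\cap\D$. The set $J=\partial\D\setminus G$ is compact. By \eqref{fac}, $G$ contains each point of $\partial\D\setminus E$ at which $h$ is locally injective. So $J\setminus E$ is countable and $\dim J=0$.

By Frostman's theorem, $(\phi-a)/(1-\bar a\phi)$ is a Blaschke product for some $a\in\D$. Its zeros accumulate at every point of $S(\phi)$, so $S(\phi)\subseteq J$. Thus $\phi$ is analytic at each $\zeta\in G$. By reflection it maps a small neighborhood $U$ of $\zeta$ conformally, with $\phi(U\cap\D)=\phi(U)\cap\D$. Injectivity of $\phi_{n+1}$ on $U\cap\D$ then gives injectivity of $\phi_n$ on $\phi(U)\cap\D$. Hence $\phi(G)\subseteq G$.

Suppose $J$ is empty. Then $\phi$ is a finite Blaschke product, and finitely many neighborhoods $U$, say $m$, cover $\partial\D$. For each $n$, a point of $\D$ close enough to $\partial\D$ has $(\deg\phi)^n$ distinct preimages under $\phi_n$, all in these neighborhoods. So $(\deg\phi)^n\le m$ for all $n$, and $\phi$ is an automorphism.

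\emph{Step 3.} Suppose now that $J\neq\emptyset$ and $\phi$ is not an automorphism. We obtain a contradiction by showing that $\dim J>0$. For $\alpha\in\partial\D$ let $\nu_\alpha$ be the Clark measure, the positive measure defined by
\begin{equation}\label{clark}
\frac{1-|\phi(z)|^2}{|\alpha-\phi(z)|^2}=\int_{\partial\D}\frac{1-|z|^2}{|\zeta-z|^2}\,d\nu_\alpha(\zeta).
\end{equation}
The total masses $\|\nu_\alpha\|$ are bounded below, and the probability measures $\kappa_\alpha=\nu_\alpha/\|\nu_\alpha\|$ depend weak-$*$ continuously on $\alpha$. If $\alpha\in J$, then the left side of \eqref{clark} tends to $0$ at each point of $G$, because $\phi(G)\subseteq G$. In that case $\kappa_\alpha$ is carried by $J$.

No $\kappa_\alpha$ is a point mass, since \eqref{clark} would then make $\phi$ an automorphism. By compactness there are $\delta\in(0,1/4)$ and $\theta\in(0,1)$ such that $\kappa_\alpha(D(x,\delta))\le\theta$ for all $\alpha$ and $x$. Let $r\le\delta$, and suppose $D(x,r)$ contains a point $\xi\in\partial\D$. The Poisson kernel for $z=(1-r)\xi$ is at least $1/(9r)$ on $D(x,r)\cap\partial\D$. With $w=\phi(z)$, \eqref{clark} therefore gives $\nu_\alpha(D(x,r))\le18r/|\alpha-w|$. Thus
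\begin{equation}\label{min}
\kappa_\alpha(D(x,r))\le\min\Big\{\theta,\frac{Cr}{|\alpha-w|}\Big\}\qquad(\alpha\in\partial\D),
\end{equation}
where $C$ depends only on $\phi$, and $w$ does not depend on $\alpha$.

Choose $s\in(0,1)$ so small that $C^s\theta^{1-s}\le1-s$. For a probability measure $\mu$ on $J$, let $T\mu=\int\kappa_\alpha\,d\mu(\alpha)$, again a probability measure on $J$. Suppose that
\begin{equation}\label{frost}
\mu(D(x,r))\le(r/\delta)^s+\epsilon\quad\text{for all }x\in\C,\ r>0.
\end{equation}
For $r\le\delta$, \eqref{min} yields
$$
T\mu(D(x,r))\le\int_0^\theta\mu\big(D(w,Cr/t)\big)\,dt\le\frac{C^s\theta^{1-s}}{1-s}\Big(\frac r\delta\Big)^s+\theta\epsilon .
$$
So $T\mu$ satisfies \eqref{frost} with $\theta\epsilon$ in place of $\epsilon$, the case $r>\delta$ being trivial. Every $\mu$ satisfies \eqref{frost} with $\epsilon=1$. Hence a weak-$*$ limit point of $(T^n\mu)$ satisfies it with $\epsilon=0$. The mass distribution principle gives $\dim J\ge s$, contradicting Step 2.
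\end{proof}

If $X$ contains enough polynomials, we can weaken surjectivity and work in several variables. Write $H(\Omega)$ for the space of all analytic functions on $\Omega$.

\begin{theorem}\label{T2}
Let $\phi$ be an analytic selfmap of a bounded convex domain $\Omega\subset\C^d$, let $\psi\in H(\Omega)$, and let $N\ge0$. Suppose that $X\subseteq H(\Omega)$ is a set such that
\begin{itemize}
\item[(i)] $X\subseteq\W H(\Omega)+F$ for some subspace $F\subseteq H(\Omega)$ with $\dim F\le N$;
\item[(ii)] the span of $X$ contains $z_j^k$ for $1\le j\le d$ and $0\le k\le2N+1$;
\item[(iii)] for each ball $D$ centered on $\partial\Omega$, there are $N+1$ functions in $X$ no nontrivial linear combination of which continues analytically to $\Omega\cup D$.
\end{itemize}
Then $\phi$ is an automorphism of $\Omega$.
\end{theorem}

The case $N=0$, $\Omega=\D$ again contains \cite[Theorem 2.2]{B}. The degree $2N+1$ cannot be lowered. For $N=0$ this is shown by the example above. For $N\ge1$, let $X$ be the closed span in $H^2$ of $1$ and the monomials $z^{m2^k}$ with $m<2N$ odd and $k\ge0$. This space contains $1,z,\dots,z^{2N}$, and it satisfies (iii) by Hadamard's gap theorem. Yet $C_{z^2}X$ has codimension $N$ in $X$.

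\begin{proof}[Proof of Theorem~\ref{T2}]
Let $Y=\W H(\Omega)$. On the polynomials $p$ in $z_j$ of degree at most $2N$, the requirements $p\in Y$ and $z_jp\in Y$ amount to at most $2N$ linear conditions. So there are polynomials $p_j\ne0$ and functions $f_j,g_j\in H(\Omega)$ with
$$
p_j=\psi\cdot(g_j\circ\phi),\qquad z_jp_j=\psi\cdot(f_j\circ\phi).
$$
Put $q=(f_1/g_1,\dots,f_d/g_d)$ and $g=g_1\cdots g_d$. Choose $z_0\in\Omega$ at which no $p_j$ vanishes, and let $w_0=\phi(z_0)$. Then $g(w_0)\ne0$ and $q\circ\phi=\mathrm{id}$ near $z_0$. Consequently $\det q'(w_0)\ne0$ and $\phi\circ q=\mathrm{id}$ near $w_0$.

Let $V$ be the zero set of the analytic function $g^3\det q'$. The set $\Omega\setminus V$ is connected, and on it $g\ne0$ and $q$ is locally biholomorphic. Let $U$ be the component of $\{w\in\Omega\setminus V:q(w)\in\Omega\}$ containing $w_0$. By the identity theorem, $\phi\circ q=\mathrm{id}$ on $U$.

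We claim that $U=\Omega\setminus V$. If not, $U$ has a boundary point $w\in\Omega\setminus V$, and necessarily $q(w)\in\partial\Omega$. Let $\tilde\phi$ be a local inverse of $q$ taking a ball $D$ centered at $q(w)$ onto a neighborhood of $w$ in $\Omega\setminus V$. Since $D\cap\Omega$ is convex, $\tilde\phi(D\cap\Omega)$ is connected. It meets $U$, so it lies in $U$. On $D\cap\Omega$ we therefore have $\phi=\phi\circ q\circ\tilde\phi=\tilde\phi$ and $\psi=p_1/(g_1\circ\tilde\phi)$. Thus every member of $Y$ continues to $\Omega\cup D$. By (i), any $N+1$ members of $X$ have a nontrivial combination in $Y$. This contradicts (iii) and proves the claim.

It follows that $q$ is bounded, so it extends to an analytic map $\Omega\to\overline\Omega$. The maximum principle, applied to the real affine functions that define supporting hyperplanes of $\Omega$, shows that $q(\Omega)\subseteq\Omega$. The identities $q\circ\phi=\phi\circ q=\mathrm{id}$ now hold throughout $\Omega$.
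\end{proof}

\section{Applications}

We begin with general Banach spaces. In the disk, the following corollary applies to the Hardy and Bergman spaces and to $S^p=\{f:f'\in H^p\}$ for $p\ge1$. It also applies to the Bloch space, BMOA, the disk algebra and the Lipschitz spaces.

\begin{corollary}\label{banach}
Let $0<r<\infty$, and let $X$ be a Banach space of analytic functions on $r\B$ that contains the polynomials and has continuous point evaluations. Suppose that $\liminf\|\langle z,\zeta\rangle^n\|^{1/n}\le r$ for each unit vector $\zeta$. If $\phi$ is an analytic selfmap of $r\B$ and $\W X$ is a subspace of finite codimension in $X$, then $\phi$ is an automorphism of $r\B$.
\end{corollary}

\begin{proof}
Let $N$ be the codimension. Only (iii) of Theorem~\ref{T2} needs checking. Given $\zeta$, choose integers $n_k\ge1$ with $n_{k+1}\ge2n_k$ along which the lower limit is attained, and set
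$$
F_i=\sum_{k\equiv i\ (\mathrm{mod}\ N+1)}\frac{\langle z,\zeta\rangle^{n_k}}{k^2\|\langle z,\zeta\rangle^{n_k}\|}\in X\qquad(0\le i\le N).
$$
On the line $\C\zeta$, any nontrivial combination of the $F_i$ is a lacunary series with radius of convergence $r$. By Hadamard's gap theorem it is singular at $r\zeta$.
\end{proof}

From now on, $\phi$ is an analytic selfmap of $\B$ and $\psi\in H(\B)$. For a unit vector $\zeta$, the norm of $\langle z,\zeta\rangle^n$ in $H^2(\beta)$ is
$$
\gamma(n)=\beta(n)\binom{n+d-1}{n}^{-1/2}.
$$
Thus $\liminf\gamma(n)^{1/n}=R$, and $\gamma$ is slowly oscillating exactly when $\beta$ is. Members of $H^2(\beta)$ extend analytically to $R\B$, which means $\C^d$ if $R=\infty$. The reproducing kernel at $w\in R\B$ is $K_w(z)=\sum\langle z,w\rangle^n/\gamma(n)^2$. Unitary maps of $\C^d$ induce unitary composition operators. By the closed graph theorem, $\W$ is bounded whenever it maps $H^2(\beta)$ into itself. For standard facts about the ball we refer to \cite{Ru}.

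Our first lemma adapts known arguments. For $d=1$, part (a) is in \cite{LLQR}. Part (b) follows the treatment of Hardy--Sobolev and related spaces in \cite{CHZ1,LMN}, with derivative kernels used as in \cite{M}.

\begin{lemma}\label{SO}
Let $\beta$ be slowly oscillating.
\begin{itemize}
\item[(a)] $C_\phi$ is bounded and invertible on $H^2(\beta)$ for every automorphism $\phi$ of $\B$.
\item[(b)] For a multiplier $\psi$, the operator $M_\psi$ is Fredholm if and only if $\psi$ is bounded away from $0$ near $\partial\B$. It is invertible if and only if $\inf_\B|\psi|>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an integer $m\geq1$ with $\beta(k)/\beta(n)\le C\max(k/n,n/k)^{m-1}$ for $k,n\ge1$. Let $\omega(r)=(1-r)^{2m-1}\beta(\lfloor1/(1-r)\rfloor)^2$. The substitution $r=1-t/n$ gives
$$
\int_0^1r^{2n+2d-1}\omega(r)\,dr\asymp n^{-2m}\beta(n)^2 .
$$
Indeed, after division by the right side, the new integrand is at most a constant times $e^{-2t}t^{2m-1}\max(t,1/t)^{2m-2}$, and it is bounded below on $[1/4,1/2]$. For $f_n$ homogeneous of degree $n$ we have $\sum_j\|\partial_jf_n\|^2=n(n+d-1)\|f_n\|^2$ in $L^2(\partial\B)$. Hence, for all $f\in H(\B)$,
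\begin{equation}\label{norm}
\|f\|^2\asymp\sum_{|\alpha|\le m}\int_\B|\partial^\alpha f(z)|^2\,\omega(|z|)\,dV(z).
\end{equation}
An automorphism $\phi$ and its inverse are analytic on $\overline\B$, and $1-|\phi(z)|\asymp1-|z|$. So $\omega(|\phi(z)|)\asymp\omega(|z|)$, and (a) follows from \eqref{norm} by the chain rule and a change of variables.

For (b), observe that if $\psi(z)\ne0$, then $(\psi-\psi(z))^{m+1}f/\psi$ vanishes to order $m+1$ at $z$. Expanding the power, we find that off the zeros of $\psi$
$$
\partial^\alpha(f/\psi)=-\sum_{k=1}^{m+1}\binom{m+1}{k}(-\psi)^{-k}\,\partial^\alpha(\psi^{k-1}f)\qquad(|\alpha|\le m).
$$
Suppose $\psi$ is bounded away from $0$ near $\partial\B$. By \eqref{norm}, the range of $M_\psi$ then consists of all $f\in H^2(\beta)$ for which $f/\psi$ is analytic on $\B$. The zero set of $\psi$ is finite, and is empty if $d\ge2$. So $M_\psi$ is Fredholm, and it is invertible exactly when $\psi$ has no zeros.

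Conversely, suppose $M_\psi$ is Fredholm. Since $\gamma$ grows at most polynomially, there is a least integer $l\ge0$ with $\sum n^{2l}/\gamma(n)^2=\infty$. Let $\mathcal R=\sum z_j\partial_j$, and let $L_w$ represent the functional $f\mapsto\mathcal R^lf(w)$. As $|w|\to1$ we have $\|L_w\|\to\infty$, so $L_w/\|L_w\|\to0$ weakly by density of the polynomials. In particular $\mathcal R^l\psi(w)=o(\|L_w\|)$. For $i<l$ the functionals $f\mapsto\mathcal R^if(w)$ are uniformly bounded. Leibniz's rule therefore gives
$$
\|M_\psi^*L_w-\overline{\psi(w)}L_w\|=o(\|L_w\|).
$$
A Fredholm operator cannot take a weakly null sequence of unit vectors to a norm null sequence. Hence $\liminf_{|w|\to1}|\psi(w)|>0$.
\end{proof}

\begin{theorem}\label{key}
Let $\phi$ be an automorphism of $\B$ with $\phi(0)\ne0$, and let $\psi\not\equiv0$. Then $\W$ is bounded on $H^2(\beta)$ if and only if $\beta$ is slowly oscillating and $\psi$ is a multiplier of $H^2(\beta)$.
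\end{theorem}

The difficulty is that we know nothing about $\psi$ at the boundary. We overcome it by writing each automorphism near the identity, in a one-parameter family of ways, as a product of rotations and three copies of $\phi$. Averaging over the family produces a weight analytic across the circle. Interposing rotations to reach other automorphisms is a familiar device \cite{LLQR,Ma}. The idea in Steps 3 and 4, of averaging squared Taylor coefficients over an interval of automorphisms, comes from \cite{LLQR}.

\begin{proof}
By Lemma~\ref{SO}(a), it suffices to show that boundedness of $W=\W$ forces slow oscillation. Let $d=1$ until Step 5. Write $\rho_s(z)=sz$, $C_s=C_{\rho_s}$, and $\tau_a(z)=(z+a)/(1+az)$.

\emph{Step 1: factorization.} Multiplying $W$ on both sides by rotation operators, we may replace $\phi$ by any automorphism with the same value of $|\phi(0)|$. We choose
$$
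\phi(z)=\frac{\alpha z+b}{bz+\bar\alpha},\qquad b>0,\quad|\alpha|^2=1+b^2,\quad\operatorname{Re}\alpha=\tfrac12 .
$$
Its matrix has determinant $1$ and trace $1$, so $\phi_3=\mathrm{id}$. Consider the analytic map into the M\"obius group $PSL(2,\C)$ given by
$$
F(s_1,s_2,s_3)=\rho_{s_3}\,\phi\,\rho_{s_2}\,\phi\,\rho_{s_1}\,\phi
=\rho_{s_3}\,(\phi\rho_{s_2}\phi^{-1})\,(\phi_2\rho_{s_1}\phi_2^{-1}),
$$
where products denote composition. We have $F(1,1,1)=\mathrm{id}$. The partial derivatives there are the vector fields $(z-p)(1-\bar pz)/(1-|p|^2)$, for $p=0$, $p_1=\phi(0)$ and $p_2=\phi_2(0)$. These three points are distinct and mutually equidistant in the hyperbolic metric, so they do not lie on a diameter. Thus $\operatorname{Im}(p_1\bar p_2)\ne0$, which makes the three fields linearly independent over $\C$.

Hence $F$ has an analytic local inverse near the identity. Moreover, $F$ maps the torus $(\partial\D)^3$ into the three-dimensional real group $\operatorname{Aut}(\D)$, and does so diffeomorphically near $(1,1,1)$. So the local inverse takes disk automorphisms near the identity into the torus.

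Apply this inverse to $\rho_s\tau_a\rho_s^{-1}$, for $1/4<|s|<2$ and small complex $a$. We obtain analytic functions $s_j=s_j(a,s)$ that equal $1$ when $a=0$ and are unimodular when $a$ is real and $|s|=1$. With
$$
h_0=sz,\qquad h_1=s_1\phi(h_0),\qquad h_2=s_2\phi(h_1),
$$
they satisfy $\tau_a(z)=s^{-1}s_3\phi(h_2)$.

\emph{Step 2: smoothing the weight.} Put $\Psi(a,s,z)=\psi(h_0)\psi(h_1)\psi(h_2)$. For small real $a$ and $|s|=1$,
$$
C_s\,W\,C_{s_1}W\,C_{s_2}W\,C_{s_3/s}=W_{\Psi(a,s,\cdot),\tau_a},
$$
and this operator has norm at most $M:=\|W\|^3$. Also $\Psi(0,s,z)=\Psi_0(sz)$, where $\Psi_0=\psi\cdot(\psi\circ\phi)\cdot(\psi\circ\phi_2)\not\equiv0$. Let $cz^m$ be a nonzero term of the Taylor series of $\Psi_0$, and define
\begin{equation}\label{avg}
g_a(z)=\frac1{2\pi i}\int_{|s|=1}\Psi(a,s,z)\,\frac{ds}{s^{m+1}}\qquad(z\in\D).
\end{equation}
For $f\in H^2(\beta)$, the map $s\mapsto W_{\Psi(a,s,\cdot),\tau_a}f$ is bounded and pointwise continuous, hence weakly continuous. Integrating it gives
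\begin{equation}\label{bound}
\|W_{g_a,\tau_a}\|\le M.
\end{equation}

When $a=0$, the functions $h_j$ map the compact set
$$
Q=\{(s,z):\tfrac12\le|s|\le1,\ |sz|\le\tfrac34\}
$$
into $\D$. The same is therefore true for all small complex $a$, and $\Psi$ is analytic in $(a,s,z)$ near these points. For $|z|<3/4$, Cauchy's theorem lets us move the contour in \eqref{avg} to $|s|=1/2$. The new integral is analytic in $(a,z)$ for small $a$ and $|z|<3/2$, so it continues $g_a$ to that disk. Since $g_0(z)=cz^m$, we may fix a compact interval $I\subset(0,1/4)$ of positive length such that, for $a\in I$, \eqref{bound} holds and $g_a$ has no zero on $\partial\D$.

\emph{Step 3: Taylor coefficients.} Let $A_{kn}(a)$ be the coefficient of $z^k$ in $g_a\tau_a^n$. We claim that there are $\eta\in(0,1)$ and $c_0>0$ such that, for large $n$,
\begin{equation}\label{low}
\int_I|A_{kn}(a)|^2\,da\ge\frac{c_0}n\qquad\text{whenever }|k/n-1|\le\eta.
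\end{equation}
Write $\tau_a(e^{i\theta})=e^{it_a(\theta)}$, where $t_a(\theta)=\theta-2\arg(1+ae^{i\theta})$. With $x=k/n$,
$$
A_{kn}(a)=\frac1{2\pi}\int_{-\pi}^\pi g_a(e^{i\theta})e^{in(t_a(\theta)-x\theta)}\,d\theta,
\qquad t_a'(\theta)=\frac{1-a^2}{1+2a\cos\theta+a^2}.
$$
When $x=1$, the critical points of the phase are given by $\cos\theta=-a$. So for $a\in I$ and $|x-1|\le\eta$, with $\eta$ small, there are exactly two, $\pm\vartheta(a,x)$. Here $\vartheta$ is smooth and stays in a compact subset of $(0,\pi)$, on which $t_a''>0$. The critical values are $\pm P$, where $P(a,x)=t_a(\vartheta)-x\vartheta$.

The integrand is periodic, so there are no endpoint terms. The stationary phase formula with parameters \cite[\S7.7]{Ho} gives, uniformly in $a$ and $x$,
$$
A_{kn}(a)=n^{-1/2}\big(b_+e^{inP}+b_-e^{-inP}\big)+O(n^{-3/2}),\qquad
b_\pm=\frac{e^{\pm i\pi/4}g_a(e^{\pm i\vartheta})}{\sqrt{2\pi t_a''(\vartheta)}}.
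$$
The functions $b_\pm$ are smooth in $(a,x)$ and do not vanish. Since $\vartheta$ is a critical point,
$$
\frac{\partial P}{\partial a}=\frac{\partial t_a}{\partial a}(\vartheta)=-\frac{2\sin\vartheta}{|1+ae^{i\vartheta}|^2}\ne0 .
$$
An integration by parts therefore gives $\int_Ib_+\overline{b_-}e^{2inP}\,da=O(1/n)$. The integral in \eqref{low} thus equals $n^{-1}\int_I(|b_+|^2+|b_-|^2)\,da+O(n^{-2})$, which proves the claim.

\emph{Step 4: slow oscillation.} In the orthonormal basis $z^n/\beta(n)$, the operator $W_{g_a,\tau_a}$ has entries $A_{kn}(a)\beta(k)/\beta(n)$. By \eqref{bound}, each row and each column has $\ell^2$ norm at most $M$. Let $L$ be a large integer and $\Lambda=\Z\cap[L,(1+\eta)L]$. Integrate the squared norms of column $n$ and row $k$ over $I$, and use \eqref{low}. For all $k,n\in\Lambda$ we get
$$
\sum_{j\in\Lambda}\beta(j)^2\le CL\,\beta(n)^2,\qquad\sum_{j\in\Lambda}\beta(j)^{-2}\le CL\,\beta(k)^{-2}.
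$$
By the Cauchy--Schwarz inequality, the product of the left sides is at least $(\eta L)^2$. Hence $\beta(k)\le(C/\eta)\beta(n)$ for $k,n\in\Lambda$. For large $n$, a bounded number of overlapping sets $\Lambda$ cover the integers in $[n,2n]$. So $\beta$ is slowly oscillating.

\emph{Step 5: $d\ge2$.} For unitary $U$, the operator $WC_UW$ has weight $\psi\cdot(\psi\circ U\circ\phi)$ and symbol $\phi\circ U\circ\phi$. This symbol vanishes at $p=\phi^{-1}(U^{-1}\phi^{-1}(0))$. The quantities $|p|^2$, $\psi(p)$ and $\psi(U\phi(0))$ are real-analytic functions of $U$ on the connected unitary group. None is identically zero, since a nonzero analytic function on $\B$ cannot vanish on a sphere. Choose $U$ for which all three are nonzero. Then neither factor of the weight vanishes identically on the disk $\C p\cap\B$.

After further unitary changes of variable, we may thus assume that $\psi(z_1,0)\not\equiv0$ and that $\phi(z_1,0)=((r-z_1)/(1-rz_1),0)$ with $0<r<1$. The functions of $z_1$ alone form a copy of the one-variable space $H^2(\gamma)$, and $f\mapsto f(z_1,0)$ is the orthogonal projection onto it. Steps 1--4 apply to the compression of $W$ to this subspace. So $\gamma$ is slowly oscillating, and hence so is $\beta$.
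\end{proof}

The next lemma deals with unitary symbols in several variables.

\begin{lemma}\label{mult}
If $d\ge2$, every Fredholm multiplication operator on $H^2(\beta)$ is invertible.
\end{lemma}

\begin{proof}
Suppose $M_\psi$ is Fredholm but not onto. Then $\psi$ is nonconstant. Each zero $z$ of $\psi$ gives $K_z\in\ker M_\psi^*$, and nonempty zero sets are infinite, so $\psi$ has no zeros in $\B$. The commutative algebra of multipliers acts on the finite-dimensional cokernel of $M_\psi$. So there are a continuous functional $x\ne0$ on $H^2(\beta)$ and a character $\chi$ of this algebra with
$$
x(hf)=\chi(h)x(f),\qquad\chi(\psi)=0 .
$$

Averaging over rotations shows that the homogeneous parts $h_n$ of a multiplier $h$, and its dilates $h(t\,\cdot)$ for $0<t<1$, are multipliers of norm at most $\|M_h\|$. The algebra $\mathcal A$ of polynomial multipliers thus contains a nonzero homogeneous polynomial of some degree $e\ge1$. The unitary group acts irreducibly on such polynomials, so $\mathcal A$ contains them all. Hence $\C[z_1,\dots,z_d]$ is integral over $\mathcal A$. By the lying-over theorem, $\chi$ agrees on $\mathcal A$ with evaluation at some $w\in\C^d$.

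For $U$ unitary and $0<t<1$, the series $h(tU\cdot)=\sum t^nh_n\circ U$ converges in multiplier norm, and $|h_n(Uw)|\le\|M_h\|$. So $h$ is analytic for $|z|<|w|$, and $\chi(h(tU\cdot))=h(tUw)$. As $t\to1$, we have $\psi(t\,\cdot)f\to\psi f$ weakly, whence $\psi(tw)\to\chi(\psi)=0$. In particular $w\ne0$, and we can fix $\lambda=\psi(tw)$ so small that $M_\psi-\lambda$ is Fredholm.

Each $v$ with $0<|v|<|w|$ has the form $t'Uw$. The nonzero functional $x_v(f)=x(f(t'U\cdot))$ then satisfies $x_v(hf)=h(v)x_v(f)$. Infinitely many such $v$ have $\psi(v)=\lambda$, and they give infinitely many distinct characters because each $z_j^e$ lies in $\mathcal A$. So infinitely many independent functionals annihilate the range of $M_\psi-\lambda$, a contradiction.
\end{proof}

We can now give the classification. It places no restriction on $\beta$ or $d$.

\begin{theorem}\label{main}
Suppose that $\W$ maps $H^2(\beta)$ into itself. Then $\W$ is Fredholm if and only if one of the following holds.
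\begin{itemize}
\item[(a)] $\phi$ is unitary, $\psi$ is a multiplier, and $M_\psi$ is Fredholm.
\item[(b)] $\phi$ is a nonunitary automorphism of $\B$, $\beta$ is slowly oscillating, and $\psi$ is a multiplier that is bounded away from $0$ near $\partial\B$.
\item[(c)] $d=1$, $\phi(z)=az+b$ with $0<|a|<1$, $\psi$ is a polynomial of degree $N\ge1$, and $\beta(n+N)\asymp|a|^{-n}\beta(n)$.
\end{itemize}
It is invertible if and only if $\psi$ and $1/\psi$ are multipliers and either $\phi$ is unitary, or $\phi$ is an automorphism and $\beta$ is slowly oscillating. If $d\ge2$ or $\psi\equiv1$, it is Fredholm only when it is invertible.
\end{theorem}

\begin{proof}
Suppose $W=\W$ is Fredholm, so that $\psi\not\equiv0$. As in \cite{B}, we first extend the symbols. The function $\psi=W1$ is analytic on $R\B$, and each coordinate $u=Wz_j/\psi$ of $\phi$ is meromorphic there. Since $\psi u^n=Wz_j^n$ is analytic for all $n$, unique factorization of germs shows that $u$ is analytic. Applying $W$ to $\langle\cdot,\zeta\rangle^n$ gives
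$$
|\psi(z)|\,|\phi(z)|^n\le\|W\|\,\|K_z\|\,\gamma(n)\qquad(z\in R\B).
$$
So $|\phi|\le R$, and the maximum principle gives $\phi(R\B)\subseteq R\B$. Hence $Wf=\psi\cdot(f\circ\phi)$ on $R\B$, and
\begin{equation}\label{adj}
W^*K_z=\overline{\psi(z)}K_{\phi(z)}\qquad(z\in R\B).
\end{equation}

\emph{The case $R<\infty$.} By Corollary~\ref{banach}, $\phi$ is an automorphism of $R\B$. If $\phi(0)=0$, then $\phi$ is unitary, and (a) holds because $M_\psi=WC_\phi^{-1}$. Suppose $\phi(0)\ne0$. If $R>1$, then $\B$ and $\phi(\B)$ are balls with equal radii and different centers in the invariant metric of $R\B$. This is incompatible with $\phi(\B)\subseteq\B$. So $R=1$, and Theorem~\ref{key} and Lemma~\ref{SO} give (b).

\emph{The case $R=\infty$.} We first show that $\phi$ is affine; see \cite{I} for related rigidity theorems. Write $\|K_z\|=k(|z|)$. The function $v(t)=\log k(e^t)$ is positive, increasing and convex, with $v'(0)>0$. By \eqref{adj},
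$$
v(\log^+|\phi(z)|)\le v(0)+\log k(|\phi(z)|)\le C+v(\log|z|)-\log|\psi(z)| .
$$
Let $m(r)$ be the mean of $\log^+|\phi|$ over the sphere of radius $r\ge1$. The corresponding means of $\log|\psi|$ are bounded below, by subharmonicity. Jensen's inequality gives $v(m(r))\le v(\log r)+C'$, and so $m(r)\le\log r+C''$. Now $\log^+|\phi|$ is nonnegative and subharmonic. The Poisson formula therefore gives $\log^+|\phi(z)|\le\frac32m(\lambda|z|)$ for a fixed large $\lambda$. Thus $|\phi(z)|=O(|z|^{3/2})$, and $\phi(z)=Az+b$. The matrix $A$ is invertible, since otherwise $W$ would annihilate an infinite-dimensional space of polynomials.

For $r\ge1$ and $|\zeta|=1$, the point $\phi(r\zeta)/r$ is a convex combination of $\phi(\zeta)$ and $-\phi(-\zeta)$. Hence $|\phi(z)|\le|z|$ for $|z|\ge1$, and \eqref{adj} gives $\|W^*K_z\|\le|\psi(z)|\,\|K_z\|$ there. Since $k$ grows faster than any polynomial, $K_z/\|K_z\|\to0$ weakly as $|z|\to\infty$. As $W^*$ is Fredholm, $|\psi|$ is bounded below outside a compact set. If $d=1$, this makes $\psi$ a polynomial. If $d\ge2$, it makes $\psi$ zero-free, and then constant by Liouville's theorem.

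If $\psi$ is constant, then $W$ is injective and its closed range contains the polynomials. So $W$ is invertible. The part of degree $n$ of $W^{-1}\langle\cdot,\zeta\rangle^n$ has norm $|\psi|^{-1}|(A^{-1})^*\zeta|^n\gamma(n)$, whence $\|A^{-1}\|\le1$. Then $b+\B\subseteq\phi(\B)\subseteq\B$, so $b=0$ and $A$ is unitary. Thus (a) holds.

Otherwise $d=1$, $\phi(z)=az+b$ with $a\ne0$ and $|a|+|b|\le1$, and $\psi=\sum_{i=0}^Nc_iz^i$ has degree $N\ge1$. If $|a|=1$ we are in case (a), so let $|a|<1$. The leading term of $Wz^n$ shows that $|c_N|\,|a|^n\beta(n+N)\le\|W\|\beta(n)$.

For the reverse estimate, let $r_n$ be the remainder of $z^{n+N}$ on division by $\psi$. Hermite interpolation at the zeros of $\psi$ is a bounded operator on $H^2(\beta)$, so $\|r_n\|\le C\beta(n+N)$. We have $z^{n+N}-r_n=Wp$ for a polynomial $p$ with leading term $z^n/(c_Na^n)$. Being injective with closed range, $W$ is bounded below. Therefore
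$$
\frac{\beta(n)}{|c_N|\,|a|^n}\le\|p\|\le C'\beta(n+N),
$$
and (c) holds.

\emph{Sufficiency.} In cases (a) and (b), $C_\phi$ is invertible and $M_\psi$ is Fredholm; for (b) this is Lemma~\ref{SO}. Assume (c), and write $\psi=\sum c_iz^i$ as above. Define $Lz^{n+N}=a^{-n}z^n$ for $n\ge0$, and $Lz^j=0$ for $j<N$. By the hypothesis on $\beta$, the operator $L$ is bounded and Fredholm. Direct computation gives $LW=c_NI+T$, where
$$
Tz^n=\sum_{j=1}^nt_{jn}z^{n-j},\qquad t_{jn}=\sum_{i=0}^{\min(j,N)}c_{N-i}\binom n{j-i}a^ib^{j-i}.
$$
Thus $|t_{jn}|\le C\min(2^n,n^j)$. The hypothesis on $\beta$ also gives $\log\beta(n)=\kappa n^2+O(n)$, with $\kappa=\log(1/|a|)/(2N)>0$. So $\beta(n-j)/\beta(n)\le e^{(C'-\kappa j)n}$ for $1\le j\le n$. Choose $J$ so that this ratio is at most $4^{-n}$ whenever $J\le j\le n$.

Write $T=T_1+T_2$, where $T_2$ collects the terms with $j\ge J$. Then $T_2$ is Hilbert--Schmidt. So is $T_1^J$, because $T_1^Jz^n$ is a combination of the $z^{n-j}$ with $J\le j\le J^2$, with coefficients $O(n^{J^2})$. Hence $T^J$ is compact. It follows that $c_NI+T$ is Fredholm, and therefore so is $W$.

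\emph{Invertibility.} In case (c), all members of $H^2(\beta)$ are entire, and those in the range of $W$ vanish at the zeros of $\psi$. So $W$ is not invertible. In cases (a) and (b), $C_\phi$ is invertible, so $W$ is invertible exactly when $M_\psi$ is. This gives the stated criterion. The last assertion follows from Lemma~\ref{mult} and the fact that (c) requires $d=1$ and $\psi$ nonconstant.
\end{proof}

For $d=1$ and $\beta$ not slowly oscillating, case (a) reduces the Fredholm question to one about $M_\psi$ alone, which we do not describe further. For all symbols other than the unitary ones, Gunatillake's criterion for $H^2$ \cite{G} holds on every weighted Hardy space.

\begin{corollary}
Suppose that $\phi$ is not unitary and that $\W$ is bounded on $H^2(\beta)$. Then $\W$ is invertible if and only if $\phi$ is an automorphism of $\B$ and $\inf_\B|\psi|>0$.
\end{corollary}

\begin{proof}
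Combine Theorems~\ref{key} and \ref{main} with Lemma~\ref{SO}.
\end{proof}

Unitary symbols must be excluded: take $d=1$, $\beta(n)=2^n$, $\phi(z)=z$ and $\psi(z)=z-3/2$.

Finally, an operator $T$ with spectrum in $\overline\D$ is \emph{weakly homogeneous} if it is similar to $\phi(T)$ for every automorphism $\phi$ of $\D$. Criteria and examples appear in \cite{Gh,HJ1}. Theorem~\ref{key} determines which injective unilateral weighted shifts have this property.

\begin{corollary}
Let $T$ be a unilateral weighted shift with positive weights $w_n$ and spectrum in $\overline\D$. Let $\phi$ be an automorphism of $\D$ that is not a rotation. Then $T$ is similar to $\phi(T)$ if and only if $\beta(n)=w_0\cdots w_{n-1}$ is slowly oscillating, and in that case $T$ is weakly homogeneous.
\end{corollary}

\begin{proof}
The eigenvalues of $T^*$ form a disk centered at $0$, possibly $\{0\}$, of radius $\liminf\beta(n)^{1/n}\le1$. If $T$ is similar to $\phi(T)$, then $\phi$ maps this disk onto itself, so the radius is $1$. We may then identify $T$ with $M_z$ on $H^2(\beta)$. An invertible $S$ with $SM_z=M_\phi S$ satisfies $Sp=(S1)\cdot(p\circ\phi)$ for polynomials $p$. Hence $S=W_{S1,\phi}$, and Theorem~\ref{key} applies. Conversely, if $\beta$ is slowly oscillating, Lemma~\ref{SO}(a) shows that $C_\tau$ is a similarity between $M_z$ and $\tau(M_z)$ for every automorphism $\tau$.
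\end{proof}

\end{document}
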